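\documentclass[a4paper,11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[scale=0.75,hcentering]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tens}[1]{\boldsymbol{#1}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\eqdef}{\mathrel{\triangleq}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Sym}{\mathsf{Sym}}
\DeclareMathOperator{\codim}{\mathsf{codim}}
\DeclareMathOperator{\lcm}{\mathsf{lcm}}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\title[A Short Proof of the Rank Theorems for Real Hankel Tensors]
{A Short Proof of the Additivity and Comon Theorems\\ for Real Hankel Tensors}
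\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\tens H$ be a real Hankel tensor of order $m\ge3$ and dimension $n$, and put $M=(m-1)(n-1)+1$.
Li recently proved three theorems about such tensors.
First, the CP rank of $\tens H$ is at most $M$ and is additive with that of every real tensor of the same order.
Second, it equals the symmetric rank whenever it is less than $M$.
Third, there is a fourth-order Hankel tensor whose $k$-fold direct sum has CP rank $10k$ and symmetric rank $11k$.
We give a short proof of all three at full strength.
It rests on one elementary inequality for vanishing sums of determinants.
The only result we use beyond basic algebra and calculus is the matroid union theorem.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Tensor ranks and direct sums}
Throughout, vector spaces are real and finite-dimensional, and tensors have order $m\ge3$.
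The \emph{CP rank} $r(\tens T)$ is the least number of terms $a_1\otimes\cdots\otimes a_m$ with sum $\tens T$.
If $\tens S$ is symmetric, its \emph{partially symmetric rank} $p_j(\tens S)$ is the least number of such terms when the last $j$ factors of each term must be proportional.
The \emph{symmetric rank} is $s(\tens S)\eqdef p_m(\tens S)$.
Its terms $c\,a^{\otimes m}$, with $c\in\RR$, are called \emph{powers}.
Clearly
\begin{equation}\label{eq:chain}
r(\tens S)=p_1(\tens S)\le\cdots\le p_m(\tens S)=s(\tens S),
\end{equation}
and each of these ranks is subadditive under direct sums.

\emph{Strassen's direct sum conjecture} \cite{strassen} predicts that $r$ is additive, and \emph{Comon's conjecture} \cite{comon} predicts that $r=s$ on symmetric tensors.
Both fail in general.
See \cite{shitovsum} for the first and \cite{shitovreal,wangseigal,lovitz} for the second.

\subsection{Hankel tensors and related work}
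A tensor in $(\RR^n)^{\otimes m}$ is \emph{Hankel} if each entry depends only on the sum of its indices.
Over $\CC$, Nie and Ye \cite{nieye} conjectured that $r=s$ for Hankel tensors.
A proof is presented in Holden's manuscript \cite{holden}, and Li \cite{licomplex} proved additivity with a complex Hankel summand.

The results stated in Section~\ref{sec:main} for real tensors are due to Li \cite{lireal}, whose proof is the only earlier one we know.
That proof splits decompositions with several exterior-algebra detectors.
It then passes to Frobenius quotients, merges components into coprime groups and counts these groups by a duality argument.
It also invokes the generic-section formula for subspace arrangements \cite{lovasz,razwigderson}, the multilinear Alder--Strassen bound \cite{blaser}, Comon's conjecture for binary forms \cite{zhang}, and a computation of almost real rank.

\subsection{Contributions}
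Our contribution is the proof, which differs from that of \cite{lireal} in two main ways.

First, we prove a splitting inequality (Lemma~\ref{lem:split}) directly, by perturbing a linear map of maximal rank.
A single construction (Lemma~\ref{lem:block}) applies it to symmetric tensors, to restrictions of Hankel tensors and to direct sums.
No generic-section formula, matroid connectivity or separate equality analysis is needed.

Second, our construction links the restricted mode to the other modes.
As a result, the recurrence of each block divides the kernel of that block in the restricted mode.
The restriction estimate (Proposition~\ref{prop:restrict}) then becomes a dimension count.
This removes the coprime groups, the duality argument and every conciseness hypothesis.
None of the four external results listed above is used.

Several ingredients are borrowed, and we prove them again for completeness.
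From \cite{lireal} we take the use of determinants to detect structured subsums, the plan of deriving both general theorems from a restriction estimate, and the upper bounds of Section~\ref{sec:upper}.
The quadratic defect bound, the eleven-term decomposition and the blockwise count in Section~\ref{sec:example} also come from \cite{lireal}, although we shorten the arguments around them.
The elimination of terms by matroid union is \cite[Proposition~3.3]{licomplex}.
Lemma~\ref{lem:split} is a form of \cite[Lemma~5.2]{lireal} and is related to the results of \cite{lovasz,razwigderson,lovitzpetrov,mirandola}.
The perturbation step in our proof of it goes back to Flanders \cite{flanders}.

Section~\ref{sec:main} states the theorems, and Sections~\ref{sec:upper} and~\ref{sec:blocks} supply the upper and lower bounds.
Sections~\ref{sec:restrict}, \ref{sec:equal} and~\ref{sec:example} prove the three theorems in turn.

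\section{Main results}\label{sec:main}

Write $\set H_m(n)$ for the real Hankel tensors of order $m\ge3$ and dimension $n\ge1$, and put
\[
d\eqdef n-1,\qquad M\eqdef(m-1)d+1.
\]

\subsection{CP rank additivity}

\begin{theorem}[Rank bound and additivity; {\cite[Theorem~2.1]{lireal}}]\label{thm:add}
Every $\tens H\in\set H_m(n)$ has $r(\tens H)\le M$, and
$r(\tens H\oplus\tens T)=r(\tens H)+r(\tens T)$ for all real tensors $\tens T$ of order $m$.
\end{theorem}

\subsection{Rank equalities}

\begin{theorem}[Equality of ranks; {\cite[Theorem~2.2]{lireal}}]\label{thm:comon}
Every $\tens H\in\set H_m(n)$ has $p_j(\tens H)=r(\tens H)$ for $1\le j\le m-1$.
If $r(\tens H)\le M-1$, then also $s(\tens H)=r(\tens H)$.
\end{theorem}

\begin{corollary}[Symmetric partners; {\cite[Corollary~2.3]{lireal}}]\label{cor:partner}
Suppose that $\tens H\in\set H_m(n)$ has $r(\tens H)\le M-1$ and that $\tens S$ is symmetric of order $m$ with $r(\tens S)=s(\tens S)$.
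Then $r(\tens H\oplus\tens S)$, $s(\tens H\oplus\tens S)$, $r(\tens H)+r(\tens S)$ and $s(\tens H)+s(\tens S)$ are all equal.
\end{corollary}

\subsection{Unbounded gaps}
Let $\tens H_*\in\set H_4(4)$ have entry $1$ where its four indices, taken from $\{1,2,3,4\}$, sum to $10$, and entry $0$ elsewhere.
Let $\tens H_*^{(k)}$ be the direct sum of $k$ copies of $\tens H_*$.

\begin{theorem}[Exact gaps; {\cite[Theorem~2.4]{lireal}}]\label{thm:gap}
For all $k\ge1$,
\[
r(\tens H_*^{(k)})=p_2(\tens H_*^{(k)})=p_3(\tens H_*^{(k)})=10k,\qquad s(\tens H_*^{(k)})=11k.
\]
In particular, $s-r$ takes every positive integer value on real symmetric tensors of order four.
\end{theorem}

\section{Moment representations and upper bounds}\label{sec:upper}

\subsection{Kernels and supports}
We regard tensors as multilinear forms.
The \emph{kernel} in mode $j$ consists of the vectors whose insertion as the $j$th argument gives zero.
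The \emph{support} in mode $j$ is the annihilator of that kernel.

Every subsum of a shortest decomposition is itself shortest, so nonempty subsums are nonzero.
The factors of a shortest CP decomposition lie in the supports.
Otherwise, a projection onto the support that kills an offending factor would shorten the decomposition.

\subsection{Binary forms}
Let $\set P_j$ be the space of real forms of degree $j$ in $x,y$, with $\set P_j=0$ for $j<0$, and put $\set V\eqdef\set P_d$.
A product of subspaces means the span of the products.
In the monomial basis, the tensors $\tens H\in\set H_m(n)$ are exactly the forms
\[
\tens H(f_1,\ldots,f_m)=L(f_1\cdots f_m)\qquad(f_j\in\set V),
\]
where $L\in\set P_{md}^*$.
For a subspace $\set K\subseteq\set V$, let $\tens H_{\set K}$ be the restriction of $\tens H$ to $\set K\times\set V^{m-1}$.
The following fact is standard; compare \cite[Lemma~9.8]{harris}.

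\begin{lemma}[Saturation]\label{lem:sat}
Let $0\ne\set K\subseteq\set P_d$ have codimension $e$ and greatest common divisor $h$.
Then $\deg h\le e$, and $\set K\set P_j=h\set P_{d+j-\deg h}$ for all $j\ge e$.
\end{lemma}

\begin{proof}
Consider a space $\set X$ of forms of a common degree, with $k=\dim\set X\ge1$.
Since $x\set X\ne y\set X$, we have $\dim\set X\set P_1\ge k+1$.
We claim that equality forces $\set X=g\set P_{k-1}$ for some form $g$.
This is clear for $k=1$.
For $k\ge2$, put $\set X'=\{p:xp,yp\in\set X\}$.
Then $x\set X\cap y\set X=xy\set X'$, so equality gives $\dim\set X'=k-1$.
The space $\set X'\set P_1\subseteq\set X$ has dimension at least $k$, so it equals $\set X$.
The claim follows by induction.

Thus, for a proper subspace with gcd $1$, multiplication by $\set P_1$ lowers the codimension.
Apply this repeatedly to $\set K/h\subseteq\set P_{d-\deg h}$, which has codimension $e-\deg h$.
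\end{proof}

\subsection{Upper bounds}
A nonzero form $g$ is \emph{apolar} to $\tens H$ if $L(g\set P_{md-\deg g})=0$.
Following \cite{lireal}, put
\[
\Gamma(g)\eqdef(m-1)\deg g-(m-2)\tau(g),
\]
where $\tau(g)$ counts the distinct real irreducible factors of $g$.
Equivalently, each maximal prime power $q^j$ dividing $g$ contributes $(m-1)(\deg q^j-1)+1$.
Hence
\begin{equation}\label{eq:gamma}
\begin{gathered}
\Gamma(\lcm(g,g'))\le\Gamma(g)+\Gamma(g'),\qquad
\Gamma(hg)\le(m-1)\deg h+\Gamma(g),\\
\Gamma(g)\le(m-1)(\deg g-1)+1\quad\text{if }\deg g\ge1.
\end{gathered}
\end{equation}

\begin{lemma}[Two upper bounds]\label{lem:upper}
For $\tens H\in\set H_m(n)$, we have $p_{m-1}(\tens H)\le M$.
If $g$ is apolar to $\tens H$, then $s(\tens H)\le\Gamma(g)$.
\end{lemma}

\begin{proof}
Set $x=1$ and $y=t$.
Lagrange interpolation of $f_2\cdots f_m$ at $M$ real points $\theta_i$ gives
$\tens H(f_1,\ldots,f_m)=\sum_iL(f_1\ell_i)f_2(\theta_i)\cdots f_m(\theta_i)$,
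where the $\ell_i$ are the Lagrange polynomials.
This proves the first bound.

For the second, change the variables linearly so that $x\nmid g$.
This affects neither the ranks nor $\Gamma$.
Then $L$ is induced by a functional $\mu$ on $\set A=\RR[t]/(g)$, and it suffices to write $\mu(u_1\cdots u_m)$ as a sum of at most $\Gamma(g)$ powers on $\set A$.
By the Chinese remainder theorem we may assume that $g=q^j$ with $q$ irreducible.
If $\mu\ne0$, we may lower $j$ until $\mu$ is nonzero on $q^{j-1}\set A$, the smallest nonzero ideal.

Put $e=\deg g$ and $N=(m-1)(e-1)+1$.
Choose distinct reals $\theta_1,\ldots,\theta_N$ that are not roots of $g$.
The polynomials of degree at most $m(e-1)$ form a space of dimension $N+e-1$.
So there are $\nu\in\set A^*$ and reals $c_i$, not all zero, with
\begin{equation}\label{eq:quadrature}
\nu(u\bmod g)=\sum_{i=1}^Nc_iu(\theta_i)\qquad(\deg u\le m(e-1)).
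\end{equation}
If $\nu$ vanished on $q^{j-1}\set A$, then $u=q^{j-1}\prod_{l\ne i}(t-\theta_l)$ would give $c_i=0$ for each $i$, and hence $\nu=0$.
Therefore the pairing $\nu(uu')$ is nondegenerate, and $\mu=\nu(w\,\cdot)$ for some $w\in\set A$.
This $w$ is a unit, because $\mu$ is nonzero on $q^{j-1}\set A$.

The residue field is $\RR$ or $\CC$, so $\pm w=z_0^m(1+\eta)$ with $\eta$ nilpotent.
The binomial series gives $\pm w=z^m$ for some $z\in\set A$.
Write $[u]$ for the representative of degree less than $e$.
By \eqref{eq:quadrature},
\[
\mu(u_1\cdots u_m)=\pm\sum_{i=1}^Nc_i\,[zu_1](\theta_i)\cdots[zu_m](\theta_i),
\]
which is a sum of $N=\Gamma(g)$ powers.
\end{proof}

\section{Decomposition blocks}\label{sec:blocks}

\subsection{A splitting inequality}

\begin{lemma}[Splitting inequality]\label{lem:split}
Let $E_i:\set U\to\RR^m$ be linear maps indexed by a finite nonempty set $I$.
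Put
\[
\omega_i(u_1,\ldots,u_m)\eqdef\det(E_iu_1,\ldots,E_iu_m),\qquad
\set U_J\eqdef\bigcap_{i\in J}\ker E_i\quad(J\subseteq I).
\]
Suppose that $\sum_{i\in I}\omega_i=0$ and that no nonempty proper subsum is zero.
Then
\begin{equation}\label{eq:split}
\dim\set U_J-\dim\set U_I<|I\setminus J|\qquad(\emptyset\ne J\subsetneq I).
\end{equation}
Moreover, $\codim\set U_I\le|I|+m-2$.
\end{lemma}

\begin{proof}
For $\ell=(\ell_1,\ldots,\ell_{m-1})\in\set U^{m-1}$, define $\Phi_\ell:\set U\to\RR^I$ by $\Phi_\ell u=(\omega_i(\ell,u))_{i\in I}$.
Choose $\ell$ so that $\Phi_\ell$ has the largest possible rank and no nonempty proper subsum of the functionals $\omega_i(\ell,\cdot)$ is zero.
These are finitely many nonempty Zariski-open conditions, so such an $\ell$ exists.
Every vector in $\set Y=\Phi_\ell(\set U)$ has coordinate sum zero.

Fix $\emptyset\ne J\subsetneq I$.
The map $\Phi_\ell$ sends $\set U_J$ to vectors that are supported on $I\setminus J$ and have sum zero.
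Such vectors form a space of dimension $|I\setminus J|-1$.
So \eqref{eq:split} follows once we show that every $u\in\set U_J$ with $\Phi_\ell u=0$ lies in $\set U_I$.

For each $i$, the vectors $E_i\ell_1,\ldots,E_i\ell_{m-1}$ are independent, since $\omega_i(\ell,\cdot)\ne0$.
As $\omega_i(\ell,u)=0$, we can write
\[
E_iu=\sum_{j=1}^{m-1}c_{ij}E_i\ell_j,\qquad\text{with }c_{ij}=0\text{ for }i\in J.
\]
Fix $j$ and $w\in\set U$, and let $\ell'$ be $\ell$ with $\ell_j$ replaced by $w$.
The map $\Phi_\ell+\varepsilon\Phi_{\ell'}$ is obtained by replacing $\ell_j$ with $\ell_j+\varepsilon w$, so its rank is at most $\dim\set Y$.
For $\varepsilon\ne0$, its image contains $\Phi_{\ell'}u$, as well as vectors that tend to a basis of $\set Y$ as $\varepsilon\to0$.
Hence $\Phi_{\ell'}u\in\set Y$.
On the other hand, the determinant is alternating, so
\[
\omega_i(\ell',u)=-c_{ij}\,\omega_i(\ell,w).
\]
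Since $w$ was arbitrary, $\set Y$ is invariant under the diagonal matrix with entries $(c_{ij})_{i\in I}$.
The coordinate projection onto $J'=\{i:c_{ij}=0\}$ is a polynomial in this matrix, so it also preserves $\set Y$.
Thus $\sum_{i\in J'}\omega_i(\ell,\cdot)=0$.
As $J'\supseteq J$ is nonempty, the choice of $\ell$ forces $J'=I$.
Hence all $c_{ij}$ vanish and $u\in\set U_I$.

For the last assertion, take $J$ to be a singleton if $|I|\ge2$, and use $\codim\set U_J\le m$.
If $I=\{i\}$, then $\omega_i=0$, so $E_i$ has rank at most $m-1$.
\end{proof}

\subsection{Balanced tensors}
Fix linear maps $\gamma:\set K\to\set W$ and $\alpha,\beta:\set Q\to\set W$.
Write $\tens w=(w_2,\ldots,w_{m-2})$, a list that is empty when $m=3$.
We call a form $\tens Z$ on $\set K\times\set W^{m-1}$ \emph{balanced} if, for all arguments,
\begin{gather}
\tens Z(v,\tens w,\gamma v',\alpha p)=\tens Z(v',\tens w,\gamma v,\alpha p),\tag{B1}\label{B1}\\
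\tens Z(v,w_2,\ldots,w_{m-1},\alpha p)\text{ is symmetric in }w_2,\ldots,w_{m-1},\tag{B2}\label{B2}\\
\tens Z(v,\tens w,\beta p,\alpha p')=\tens Z(v,\tens w,\beta p',\alpha p).\tag{B3}\label{B3}
\end{gather}
A \emph{block} of a CP decomposition is a minimal nonempty set of terms whose sum is balanced.
Balanced tensors form a linear space, so every decomposition of a balanced tensor can be partitioned into blocks.

Put $\set U\eqdef\set K\times\set W^{m-3}\times\set Q$, and define $\pi=(\pi_1,\ldots,\pi_m):\set U\to\set K\times\set W^{m-1}$ by
\begin{equation}\label{eq:pi}
\pi(v,\tens w,p)\eqdef\bigl(v,\ \tens w,\ \beta p-\gamma v-w_2-\cdots-w_{m-2},\ \alpha p\bigr).
\end{equation}
To a term $a_{i1}\otimes\cdots\otimes a_{im}$ we attach the map $E_iu\eqdef(a_{i1}(\pi_1u),\ldots,a_{im}(\pi_mu))$.

\begin{lemma}[Length of a block]\label{lem:block}
The maps $E_i$ of a block $I$ satisfy the hypothesis of Lemma~\ref{lem:split}.
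Suppose that the sum $\tens Z$ of the block has kernel $\set K_0$ in mode $1$ and the same kernel $\set W_0$ in all other modes.
Put $\set Q_0=\{p\in\set Q:\alpha p,\beta p\in\set W_0\}$.
Then
\begin{equation}\label{eq:block}
|I|\ge\dim(\set K/\set K_0)+(m-3)\dim(\set W/\set W_0)+\dim(\set Q/\set Q_0)-(m-2).
\end{equation}
\end{lemma}

\begin{proof}
For any set of terms, with sum $\tens Z$, we have
\[
\sum_i\omega_i(u_1,\ldots,u_m)
=\sum_{\sigma\in S_m}\operatorname{sgn}(\sigma)\,\tens Z(\pi_1u_{\sigma(1)},\ldots,\pi_mu_{\sigma(m)}).
\]
We show that this form is zero exactly when $\tens Z$ is balanced.
By multilinearity, we may take each $u_l$ in one of the $m-1$ direct factors of $\set U$.
Each factor has its own mode in \eqref{eq:pi}, which vanishes on the other factors.
For $\set Q$ this is mode $m$.
So the sum is zero unless every factor occurs, and then exactly one factor occurs twice.
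In that case only two permutations contribute.
They place the two vectors from the repeated factor in its own mode and in mode $m-1$, in either order.
The repeated factors $\set K$, $\set W$ and $\set Q$ yield \eqref{B1}, \eqref{B2} and \eqref{B3}, respectively.
This proves the first assertion.

If $u=(v,\tens w,p)\in\set U_I$, then each $\pi_ju$ lies in the mode-$j$ kernel of $\tens Z$.
So $v\in\set K_0$ and $w_2,\ldots,w_{m-2}\in\set W_0$, and once these are fixed, $p$ is determined modulo $\set Q_0$.
Hence $\codim\set U_I$ is at least the sum of the first three terms on the right of \eqref{eq:block}.
Now apply Lemma~\ref{lem:split}.
\end{proof}

\begin{corollary}[Symmetric blocks]\label{cor:sym}
Let $\set K=\set Q=\set W$ and $\alpha=\gamma=\id$.
If the sum of a block is symmetric and its support has dimension $e$, then the block has at least $(m-1)(e-1)+1$ terms.
If also $\beta=\id$, then balanced means symmetric.
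\end{corollary}

\begin{proof}
Here $\set Q_0\subseteq\set W_0=\set K_0$, so \eqref{eq:block} gives the bound.
For $\beta=\id$, conditions \eqref{B1}--\eqref{B3} say that mode $m-1$ can be exchanged with every other mode.
\end{proof}

\subsection{Hankel blocks}\label{sub:hankel}
Let $\tens H\in\set H_m(n)$ with $n\ge3$, let $0\ne\set K\subseteq\set V$, and put $h=\gcd\set K$.
Take $\set W=\set V$ and $\set Q=\set P_{d-1}$.
Let $\alpha$ and $\beta$ be multiplication by linear forms, and put
\[
\gamma v\eqdef\xi v/h,\qquad\xi\in\set P_{\deg h}.
\]
Then $\tens H_{\set K}$ is balanced for every choice of $(\xi,\alpha,\beta)$.

Fix a shortest CP decomposition of $\tens H_{\set K}$.
For each of its finitely many subsums, being balanced is a polynomial condition on $(\xi,\alpha,\beta)$.
We may therefore choose the parameters so that $\alpha,\beta$ are independent and every subsum that is balanced for them is balanced for \emph{all} parameters.
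We call the resulting blocks \emph{Hankel blocks}.

\begin{lemma}[Structure of a Hankel block]\label{lem:hankel}
Let $I$ be a Hankel block, with sum $\tens Z$ and mode-$1$ kernel $\set K_0$.
There are functionals $\mu_v\in\set P_{(m-1)d}^*$ with $\tens Z(v,w_2,\ldots,w_m)=\mu_v(w_2\cdots w_m)$, and one of the following holds.
\begin{enumerate}
\item All kernels of $\tens Z$ are zero, and $|I|\ge\dim\set K+(m-2)d-1$.
\item There is a nonconstant form $g$ such that every $\mu_v$ vanishes on $g\set P_{(m-1)d-\deg g}$, every element of $\set K_0$ is divisible by $hg$, and
\[
|I|\ge\dim(\set K/\set K_0)+(m-2)(\deg g-1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The tensor $\tens Z$ is nonzero and is balanced for all parameters.
The products $\alpha p$ span $\set V$, so \eqref{B2} makes $\tens Z$ symmetric in modes $2,\ldots,m-1$.
By \eqref{B3} with $\alpha=\beta$, the last two arguments can be exchanged whenever they share a linear factor.
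This covers all pairs of monomials except $x^d,y^d$.
Since $d\ge2$, that pair is covered by expanding the identity for $(x+y)x^{d-1}$ and $(x+y)y^{d-1}$.
Thus $\tens Z$ is symmetric in modes $2,\ldots,m$.
Now \eqref{B3} gives $\tens Z(\ldots,xp,yp')=\tens Z(\ldots,yp,xp')$.
So the value of $\tens Z$ on monomials $w_2,\ldots,w_m$ depends only on their product, and this defines $\mu_v$.

Let $\set W_0$ be the common kernel in modes $2,\ldots,m$.
By \eqref{B1},
\begin{equation}\label{eq:link}
\xi v/h\in\set W_0\qquad\text{for all }v\in\set K_0\text{ and all }\xi\in\set P_{\deg h}.
\end{equation}
If $\set W_0=0$, then $\set K_0=0$ and $\set Q_0=0$, and \eqref{eq:block} gives (i).

Otherwise put $g=\gcd\set W_0$.
Every $\mu_v$ vanishes on $\set W_0\set P_{(m-2)d}$, which equals $g\set P_{(m-1)d-\deg g}$ by Lemma~\ref{lem:sat}.
It follows that $\set W_0=g\set P_{d-\deg g}$, and $g$ is nonconstant because $\tens Z\ne0$.
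Taking $\xi$ coprime to $g$ in \eqref{eq:link} shows that $hg$ divides every $v\in\set K_0$.
Finally, $\set Q_0=g\set P_{d-1-\deg g}$ because $\alpha$ and $\beta$ are coprime.
So $\set W_0$ and $\set Q_0$ both have codimension $\deg g$, and \eqref{eq:block} gives (ii).
\end{proof}

\section{The restriction estimate and CP rank additivity}\label{sec:restrict}

\subsection{The restriction estimate}

\begin{proposition}[Restriction estimate]\label{prop:restrict}
Let $\tens H\in\set H_m(n)$ with $n\ge3$.
Let $0\ne\set K\subseteq\set V$ have dimension $k$, codimension $e$ and gcd $h$.
Fix a shortest CP decomposition of $\tens H_{\set K}$, and suppose that its length $R$ satisfies
\[
R<(m-1)k\qquad\text{and}\qquad R+e\le M-1.
\]
Then at least one of the following holds.
\begin{enumerate}
\item $s(\tens H)\le R+\max\{(m-1)\deg h,\ (m-1)(e-1)+1\}$.
\item $R+e=M-1$, all kernels of $\tens H_{\set K}$ are zero, and the decomposition is a single Hankel block.
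\end{enumerate}
\end{proposition}

\begin{proof}
Partition the decomposition into Hankel blocks.
A block of the first type in Lemma~\ref{lem:hankel} has at least $k+(m-2)d-1=M-1-e\ge R$ terms, which gives (ii).
So assume that all blocks are of the second type.
Let block $a$ have length $N_a$, form $g_a$ and mode-$1$ kernel $\set K_a$, and put $k_a=\dim(\set K/\set K_a)\ge1$.
Then
\begin{equation}\label{eq:Na}
N_a\ge k_a+(m-2)(\deg g_a-1)\ge\deg g_a.
\end{equation}
Put $f=\lcm_ag_a$, so that $\deg f\le R\le(m-1)d-e$.
Summing over the blocks gives $L(f\set K\set P_{(m-1)d-\deg f})=0$.
By Lemma~\ref{lem:sat}, this says that $hf$ is apolar to $\tens H$.
Hence, by Lemma~\ref{lem:upper} and \eqref{eq:gamma},
\begin{equation}\label{eq:hf}
s(\tens H)\le(m-1)\deg h+\Gamma(f).
\end{equation}

Call block $a$ \emph{deficient} if $k_a<\deg g_a$.
By \eqref{eq:Na} and \eqref{eq:gamma}, a deficient block has $N_a\ge(m-1)k_a$, and any other block has $N_a\ge\Gamma(g_a)$.
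If no block is deficient, then $\Gamma(f)\le R$ and (i) follows.

Otherwise, let $g$ be the least common multiple of the $g_a$ over the deficient blocks, and let $\kappa$ be the sum of their $k_a$.
Then $(m-1)\kappa\le R<(m-1)k$.
The intersection of their kernels $\set K_a$ therefore has dimension at least $k-\kappa>0$.
It consists of multiples of $hg$, so $k-\kappa\le n-\deg(hg)$, that is, $\deg h+\deg g\le e+\kappa$.
The remaining blocks have at most $R-(m-1)\kappa$ terms in total.
Thus \eqref{eq:hf} and \eqref{eq:gamma} give
\[
s(\tens H)\le(m-1)(\deg h+\deg g-1)+1+R-(m-1)\kappa\le R+(m-1)(e-1)+1.\qedhere
\]
\end{proof}

\begin{corollary}[Rank loss under restriction]\label{cor:loss}
For all $\tens H\in\set H_m(n)$ and all subspaces $\set K\subseteq\set V$,
\[
r(\tens H)\le r(\tens H_{\set K})+(m-1)\codim\set K.
\]
\end{corollary}

\begin{proof}
Put $R=r(\tens H_{\set K})$ and $e=\codim\set K$.
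The case $e=0$ is trivial.
Since $r(\tens H)\le M$, we may also assume that $R+(m-1)e\le M-1$, so $1\le e\le d$.
If $n=2$, then $R=0$, so the support of $\tens H$ has dimension at most one and $r(\tens H)\le1$.
If $n\ge3$, then $R<(m-1)\dim\set K$ and $R+e<M-1$.
So Proposition~\ref{prop:restrict}(i) holds, and $\deg h\le e$ gives the claim.
\end{proof}

\subsection{CP rank additivity}
We use the matroid union theorem \cite{edmonds} in the following form.
For $1\le j\le m-1$, let $(a_{ij})_{i\in I}$ be a finite family of vectors, and let $\rho_j(J)$ be the dimension of the span of $\{a_{ij}:i\in J\}$.
Consider disjoint sets $I_1,\ldots,I_{m-1}\subseteq I$ such that each family $(a_{ij})_{i\in I_j}$ is independent.
The largest possible value of $\sum_j|I_j|$ is
\begin{equation}\label{eq:union}
\min_{J\subseteq I}\Bigl(|I\setminus J|+\sum_{j=1}^{m-1}\rho_j(J)\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
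The rank bound is in Lemma~\ref{lem:upper}.
Let $\tens T\in\set B_1\otimes\cdots\otimes\set B_m$, and take a shortest decomposition
\[
\tens H\oplus\tens T=\sum_{i\in I}\bigotimes_{j=1}^m(a_{ij}+b_{ij}),\qquad a_{ij}\in\set V^*,\ b_{ij}\in\set B_j.
\]
Then $\tens H=\sum_i\bigotimes_ja_{ij}$.
Given $J\subseteq I$, choose $j<m$ with $\rho_j(J)$ least, and let $\set K$ be the common kernel of the $a_{ij}$ with $i\in J$.
Restricting mode $j$ to $\set K$ kills the terms in $J$.
Since $\tens H$ is symmetric, Corollary~\ref{cor:loss} gives $r(\tens H)\le|I\setminus J|+(m-1)\rho_j(J)$.
So \eqref{eq:union} is at least $r(\tens H)$.

Take sets $I_j$ attaining this value.
For $j<m$, choose a linear map $\varphi_j:\set V^*\to\set B_j$ with $\varphi_j(a_{ij})=-b_{ij}$ for $i\in I_j$, and put $\varphi_m=0$.
Apply $a+b\mapsto\varphi_j(a)+b$ in each mode $j$.
This sends $\tens H\oplus\tens T$ to $\tens T$ and kills at least $r(\tens H)$ terms.
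Hence $r(\tens T)\le|I|-r(\tens H)$.
The reverse inequality is subadditivity.
\end{proof}

\section{Rank equalities}\label{sec:equal}

\begin{proof}[Proof of Theorem~\ref{thm:comon}]
If $r(\tens H)=M$, the theorem follows from \eqref{eq:chain} and Lemma~\ref{lem:upper}.
Let $N=r(\tens H)\le M-1$.
By \eqref{eq:chain}, it suffices to rule out $s(\tens H)>N$, so suppose that this inequality holds.

Fix a shortest CP decomposition, indexed by $I$.
Partition it into blocks with symmetric sums, using Corollary~\ref{cor:sym} with $\beta=\id$.
These sums cannot all be powers.
So the sum of some block $J$ has support of dimension $e\ge2$, and
\[
(m-1)(e-1)+1\le|J|\le N\le(m-1)(n-1).
\]
Hence $e<n$ and $n\ge3$.
Let $\set K$ be the kernel of this sum, and put $k=n-e\ge1$ and $h=\gcd\set K$.
All factors of the terms in $J$ vanish on $\set K$, so
\begin{equation}\label{eq:rest}
r(\tens H_{\set K})\le|I\setminus J|\le(m-1)k-1.
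\end{equation}
This also gives $r(\tens H_{\set K})+e\le M-1-(m-2)(e-1)<M-1$.
Therefore Proposition~\ref{prop:restrict}(i) holds for $\set K$.
If $\deg h<e$, it yields
\[
s(\tens H)\le|I\setminus J|+(m-1)(e-1)+1\le N,
\]
contrary to our assumption.
Thus $\deg h=e$, and $\set K=h\set P_{k-1}$.

Now apply Proposition~\ref{prop:restrict} to the whole space $\set V$ and the same decomposition.
Alternative (i) would give $s(\tens H)\le N$.
So $I$ is a single Hankel block and $\tens H$ has zero kernel.
In particular, $J\ne I$.
Consider the maps $E_i$ of this Hankel block.
They are defined on $\set U=\set V^{m-2}\times\set P_{d-1}$, and $\gamma$ is a scalar.
By \eqref{eq:pi},
\[
\set U_I=0,\qquad\set U_J\supseteq\set K^{m-2}\times h\set P_{k-2},
\]
where the powers of $\set V$ and $\set K$ are Cartesian.
The last space has dimension $(m-1)k-1$.
So \eqref{eq:split} gives $|I\setminus J|>(m-1)k-1$, which contradicts \eqref{eq:rest}.
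\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:partner}]
By Theorems~\ref{thm:add} and~\ref{thm:comon},
\[
r(\tens H)+r(\tens S)=r(\tens H\oplus\tens S)\le s(\tens H\oplus\tens S)\le s(\tens H)+s(\tens S)=r(\tens H)+r(\tens S).\qedhere
\]
\end{proof}

\section{The fourth-order example and its direct sums}\label{sec:example}

In this section $m=n=4$ and $M=10$.
With $x=1$ and $y=t$, the functional $L$ of $\tens H_*$ extracts the coefficient of $t^6$.
The pairing $L(ff')$ is therefore nondegenerate on the seven-dimensional space $\set P_6$.

\subsection{The symmetric rank of one copy}

\begin{proposition}[Lower bound]\label{prop:lower}
We have $s(\tens H_*)\ge11$.
\end{proposition}

\begin{proof}
We first show that an apolar form $g$ of degree $D\in\{8,10\}$ has at most $2D-12$ distinct real projective zeros.
Apolarity says that the coefficients of $t^{D-6},\ldots,t^6$ in $g(1,t)$ vanish.
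Let $\delta$ be the degree of $g(1,t)$.
There is a zero at infinity only if $\delta<D$.
If $\delta<7$, then $\delta\le D-7$ and the claim is clear.
If $\delta\ge7$, the derivative of order $D-6$ is divisible by $t^{13-D}$, so it has at most $\delta-6$ distinct real roots.
By Rolle's theorem, $g(1,t)$ has at most $\delta+D-12$, and the claim follows.

Suppose that $\tens H_*=\sum_{i=1}^Nc_iv_i^{\otimes4}$ is a shortest decomposition into powers, with $N\le10$.
The $v_i\in\set V^*=\RR^4$ are pairwise nonproportional.
Give $\RR^N$ the nondegenerate pairing $\sum_ic_iz_iz_i'$.
Evaluation at the $v_i$ maps the space $\Sym^2\set V$ of quadrics onto a subspace $\set C\subseteq\RR^N$.
The pairing pulls back to the form $L(ff')$ through the multiplication map $\Sym^2\set V\to\set P_6$.
Hence it has rank $7$ on $\set C$, and the image $\set E\subseteq\set C$ of the kernel of multiplication is orthogonal to $\set C$.
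Thus
\[
7+\dim\set E\le\dim\set C\le N-\dim\set E,
\]
and $\dim\set E\le1$.

The kernel of multiplication is spanned by the three coordinates of the cross product $v^-\times v^+$, where $v^-$ and $v^+$ consist of the first three and last three coordinates of $v$.
So the vectors $v_i^-\times v_i^+$ span at most a line.
Call $v_i$ a \emph{node} if its cross product is zero.
A node vanishes on $\lambda\set P_2$ for some nonzero linear form $\lambda$.
Then $v_i^{\otimes4}$ is Hankel and $\lambda$ is apolar to it.
If all $v_i$ are nodes, some product of ten nonproportional linear forms is apolar to $\tens H_*$, contrary to the first paragraph.

Otherwise $\set E$ is spanned by a vector $z$ supported exactly on the non-nodes.
Orthogonality to $\set C$ means that $\sum_ic_iz_iv_i^{\otimes2}=0$.
The squares of at most three nonproportional vectors are independent, so there are at least four non-nodes and at most six nodes.
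Let $(q_0,q_1,q_2)$ span the line of cross products, and put $q=q_0x^2+q_1xy+q_2y^2$.
Every non-node vanishes on $q\set P_1$.
The sum of the non-node terms is Hankel, being $\tens H_*$ minus the node terms, and so $q$ is apolar to it.
Hence $q$ times a product of six nonproportional linear forms is apolar to $\tens H_*$.
This form has degree $8$ and at least six distinct real zeros, again a contradiction.
\end{proof}

\begin{proposition}[Upper bound]\label{prop:eleven}
We have $s(\tens H_*)\le11$.
\end{proposition}

\begin{proof}
We verify the decomposition of \cite[Proposition~8.3]{lireal}.
Put
\[
\phi_1=t,\quad\phi_2=t^2-1,\quad\phi_3=t^3-2t,\quad\phi_4=t^4-3t^2+1,\quad\psi=\phi_3\bigl(\phi_4^2-\tfrac14\bigr).
\]
The odd monic polynomial $\psi$ has eleven distinct real roots, given by $t=0$ and $t^2=2$, $(3\pm\sqrt3)/2$, $(3\pm\sqrt7)/2$.
Put $\Lambda(f)=\sum_{\psi(\theta)=0}f(\theta)/\psi'(\theta)$.
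This functional kills multiples of $\psi$ and odd polynomials.
By Lagrange interpolation, it also kills polynomials of degree at most $9$, and $\Lambda(t^{10})=1$.

The tensor with entries $\Lambda(\phi_i\phi_j\phi_k\phi_l)$ is a sum of eleven powers.
It is Hankel, because
\[
\phi_2^2-\phi_1\phi_3=1,\qquad\phi_3^2-\phi_2\phi_4=1,\qquad\phi_2\phi_3-\phi_1\phi_4=t,
\]
so moving two indices towards each other changes the product by a polynomial of degree at most $9$.
The entry is $1$ for index sum $10$, and it is $0$ for smaller or odd sums.
For sums $12$ and $14$, take $j=1,3$ in $\Lambda(\phi_3\phi_4^2\phi_j)=\frac14\Lambda(\phi_3\phi_j)=0$.
For sum $16$, note that $\phi_3$ divides $\phi_4^2-1$, so $\psi$ divides $(\phi_4^2-1)(\phi_4^2-\frac14)$.
Hence $\Lambda(\phi_4^4)=\Lambda(\frac54\phi_4^2-\frac14)=0$.
The tensor is therefore $\tens H_*$.
\end{proof}

\subsection{Direct sums}

\begin{lemma}[Cost of one copy]\label{lem:charge}
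Suppose that $\tens H_*$ is a sum of $p$ powers and of nonzero symmetric tensors $\tens G_j$ whose supports have dimensions $e_j$.
Then $p+\sum_j(3e_j-1)\ge11$.
\end{lemma}

\begin{proof}
This is clear if some $e_j=4$.
If all $e_j\le2$, then $s(\tens G_j)\le\dim\Sym^4\RR^{e_j}\le3e_j-1$, and Proposition~\ref{prop:lower} applies.
Otherwise we may assume that $e_1=3$.
Take $f\ne0$ in the kernel of $\tens G_1$.
The cubic $\tens H_*(f,\cdot,\cdot,\cdot)$ has zero kernel, since $L(ff'\set P_6)=0$ forces $ff'=0$.
So the other summands have no common nonzero kernel vector, and $p+\sum_{j>1}e_j\ge4$.
The total is then at least $8+4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We have shown that $s(\tens H_*)=11$.
Theorem~\ref{thm:comon} therefore excludes $r(\tens H_*)\le9$, and Lemma~\ref{lem:upper} gives $r(\tens H_*)=p_3(\tens H_*)=10$.
By Theorem~\ref{thm:add}, $r(\tens H_*^{(k)})=10k$.
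Subadditivity and \eqref{eq:chain} give the values of $p_2$ and $p_3$, and also $s(\tens H_*^{(k)})\le11k$.

For the lower bound, let $\set W=\set V_1\oplus\cdots\oplus\set V_k$ be the space on which $\tens H_*^{(k)}$ is defined.
In Corollary~\ref{cor:sym}, let $\beta$ act on $\set V_a$ as multiplication by $a$.
By \eqref{B3}, a symmetric tensor is balanced exactly when it is a direct sum $\bigoplus_a\tens F_a$ of tensors on the spaces $\set V_a$.
Partition a shortest decomposition of $\tens H_*^{(k)}$ into powers into blocks.
Consider a block with sum $\bigoplus_a\tens F_a$, and let $e_a$ be the dimension of the support of $\tens F_a$.

If only one $\tens F_a$ is nonzero, charge the terms of the block to copy $a$.
If at least two are nonzero, charge $3e_a-1$ to each copy $a$ with $\tens F_a\ne0$.
In the second case the charges add up to at most $3\sum_ae_a-2$, which by Corollary~\ref{cor:sym} is at most the length of the block.
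So the total charge is at most $s(\tens H_*^{(k)})$.
Restricting the decomposition to $\set V_a$ and applying Lemma~\ref{lem:charge} shows that each copy is charged at least $11$.
Hence $s(\tens H_*^{(k)})\ge11k$.
\end{proof}

\section{Conclusions}

The main theorems of \cite{lireal} follow from one splitting inequality, applied to the map \eqref{eq:pi} with three choices of $\alpha$, $\beta$ and $\gamma$.
The argument does not settle the question left open there, namely whether $r(\tens H)=M$ implies $s(\tens H)=M$ when $m\ne4$.

\begin{thebibliography}{99}

\bibitem{blaser}
M.~Bl\"aser, H.~Mayer, and D.~Shringi, \emph{On the multilinear complexity of associative algebras}, in Proceedings of STACS 2023, LIPIcs, 2023.

\bibitem{comon}
P.~Comon, G.~Golub, L.-H.~Lim, and B.~Mourrain, \emph{Symmetric tensors and symmetric tensor rank}, SIAM J. Matrix Anal. Appl., 30 (2008), pp.~1254--1279.

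\bibitem{edmonds}
J.~Edmonds, \emph{Matroid partition}, in Mathematics of the Decision Sciences, Part~1, American Mathematical Society, 1968, pp.~335--345.

\bibitem{flanders}
H.~Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc., 37 (1962), pp.~10--16.

\bibitem{harris}
J.~Harris, \emph{Algebraic Geometry: A First Course}, Springer, 1992.

\bibitem{holden}
Holden, repository manuscript on the exact rank of complex Hankel tensors, 2026, cited here as described in \cite{licomplex,lireal}.

\bibitem{licomplex}
J.~Li, \emph{Rank and border rank additivity of complex tensors with a Hankel summand}, arXiv:2610.24982, 2026.

\bibitem{lireal}
J.~Li, \emph{Rank additivity and Comon's conjecture for real Hankel tensors}, arXiv:2611.13823, 2026.

\bibitem{lovasz}
L.~Lov\'asz, \emph{Flats in matroids and geometric graphs}, in Combinatorial Surveys, Academic Press, 1977, pp.~45--86.

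\bibitem{lovitz}
B.~Lovitz, \emph{A $27\times27\times27$ counterexample to Comon's conjecture}, arXiv:2609.28292, 2026.

\bibitem{lovitzpetrov}
B.~Lovitz and F.~Petrov, \emph{A generalization of Kruskal's theorem on tensor decomposition}, Forum Math. Sigma, 11 (2023); arXiv:2103.15633.

\bibitem{mirandola}
D.~Mirandola and G.~Z\'emor, \emph{Critical pairs for the product Singleton bound}, IEEE Trans. Inform. Theory, 61 (2015); arXiv:1501.06419.

\bibitem{nieye}
J.~Nie and K.~Ye, \emph{Hankel tensor decompositions and ranks}, SIAM J. Matrix Anal. Appl., 40 (2019); arXiv:1706.03631.

\bibitem{razwigderson}
O.~E.~Raz and A.~Wigderson, \emph{Subspace arrangements, graph rigidity and derandomization through submodular optimization}, arXiv:1901.09423, 2019.

\bibitem{shitovsum}
Y.~Shitov, \emph{Counterexamples to Strassen's direct sum conjecture}, Acta Math., 222 (2019), pp.~363--379.

\bibitem{shitovreal}
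Y.~Shitov, \emph{Comon's conjecture over the reals}, viXra:2009.0134, 2020.

\bibitem{strassen}
V.~Strassen, \emph{Vermeidung von Divisionen}, J. Reine Angew. Math., 264 (1973), pp.~184--202.

\bibitem{wangseigal}
K.~Wang and A.~Seigal, \emph{Lower bounds on the rank and symmetric rank of real tensors}, J. Symbolic Comput., 118 (2023), pp.~69--92.

\bibitem{zhang}
X.~Zhang, Z.-H.~Huang, and L.~Qi, \emph{Comon's conjecture, rank decomposition, and symmetric rank decomposition of symmetric tensors}, SIAM J. Matrix Anal. Appl., 37 (2016), pp.~1719--1728.

\end{thebibliography}
\end{document}
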